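\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\E{{\mathbb E}}
\def\h{{\mathfrak h}}
\def\F{{\mathcal F}}
\def\K{{\mathcal K}}
\def\J{{\mathcal J}}
\def\d{\partial}
\def\eps{\varepsilon}
\def\ini{{\rm in}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title[Quasineutral limit for mixed states]{The quasineutral limit for quantum plasmas in general mixed states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the quasineutral limit of the Schr\"odinger--Poisson system on the three-dimensional torus, at fixed Planck constant, for density matrices of arbitrary rank. The limit is a Schr\"odinger equation with a constant density constraint. We assume no monokinetic structure, no Penrose stability condition and no analyticity, and we allow plasma oscillations of order one.

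For data of bounded energy, a subsequence converges for all times to a weak solution of the limit equation, without defect measures. For data approaching any smooth state of unit density, the convergence is strong in the energy space once the oscillations are filtered. It has the optimal rate and lasts as long as the limit is smooth.

We also derive the same limit from the dynamics of $N$ particles with exact Coulomb interaction, when the Debye length satisfies $\eps\gg N^{-2/5}$. The exponent $2/5$ is optimal for convergence in the energy space.
\end{abstract}
\maketitle

\section{Introduction}

This paper is devoted to the behavior as $\eps\to0$ of the Schr\"odinger--Poisson, or Hartree, system
\begin{equation}\label{eq:SP}
\begin{cases}
i\d_t\psi=-\frac12\Delta\psi+V\psi,\\
-\eps^2\Delta V=|\psi|^2-1,\qquad \psi(0)=\psi_\ini,
\end{cases}
\end{equation}
on $\T=\R^3/\Z^3$. The unknown $\psi=(\psi_j)_j$ takes values in a separable complex Hilbert space $\h$, and $\|\psi_\ini\|_{L^2}=1$. It represents the density matrix $\gamma=\sum_j|\psi_j\rangle\langle\psi_j|$, and every density matrix has this form. Thus \eqref{eq:SP} describes a charged gas in an arbitrary mixed state, moving in a uniform neutralizing background. The parameter $\eps$ is the scaled Debye length. The Planck constant is fixed and equal to $1$.

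When $\eps\to0$ the density is forced to be constant and the potential becomes a Lagrange multiplier. Formally one obtains
\begin{equation}\label{eq:lim}
i\d_t\phi=-\tfrac12\Delta\phi+p\phi,\qquad |\phi|=1,
\end{equation}
with a real pressure $p$. For $\h=\mathbb C$ the smooth solutions of \eqref{eq:lim} are plane waves, so the limit dynamics is only visible for mixed states. For $\h=\mathbb C^2$ it is the incompressible Schr\"odinger flow of \cite{CKPSW}. In general it is the quantum version of the kinetic incompressible Euler equation.

For the classical Vlasov--Poisson system, the corresponding limit requires restrictions on the data. Energy bounds give only limit equations with defect measures \cite{G1}. Convergence holds for analytic data \cite{G2}, for monokinetic data \cite{Br,Mas} and, in the ionic model, under a Penrose stability condition \cite{HKR}. It fails in general: because of the two-stream instability, perturbations smaller than a prescribed power of $\eps$ can reach order one in a vanishing time \cite{HKH}.

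The quantum results known to us exclude several streams altogether. Either the Planck constant tends to zero and the data are monokinetic \cite{Pu,Ro,BCY}, or there is a single quantum fluid \cite{LL,LWW}. Our purpose is to justify the limit from \eqref{eq:SP} to \eqref{eq:lim} for general mixed states. We find that none of the classical restrictions is needed.

\subsection{Physical framework and weak solutions}

The charge and current densities are $\rho=|\psi|^2$ and $J[\psi]=\IM\langle\psi,\nabla\psi\rangle$. The conserved energy is
\[
E^\eps[\psi]=\frac12\int_\T|\nabla\psi|^2+\eps^2|\nabla V|^2\,dx .
\]
It allows $V$ to have size $1/\eps$, so one cannot pass to the limit in the product $V\psi$. However, the rank-one operator $\psi\psi^*=(\psi_j\bar\psi_k)_{jk}$ on $\h$ satisfies a conservation law in which $V$ does not appear:
\begin{equation}\label{eq:cons}
\d_t(\psi\psi^*)+\dv\J[\psi]=0,\qquad
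\J[\psi]=\frac1{2i}\big(\nabla\psi\,\psi^*-\psi\,\nabla\psi^*\big).
\end{equation}
Conversely, a smooth field of unit length satisfying \eqref{eq:cons} solves \eqref{eq:lim} for some real $p$. We take \eqref{eq:cons} as the weak formulation of \eqref{eq:lim}, see Definition \ref{def:weak}. Let $\mathbb P$ denote the projection onto divergence-free vector fields.

\begin{thm}[Global quasineutral limit]\label{thm:weak}
Let $\eps\to0$ along a sequence, and let $\psi^\eps$ solve \eqref{eq:SP}. Assume that $\psi^\eps_\ini$ converges in $L^2$ and that $E^\eps[\psi^\eps_\ini]$ is bounded. Then there is a global finite energy weak solution $\phi$ of \eqref{eq:lim} such that, along a subsequence and locally uniformly in $t\ge0$,
\[
\psi^\eps(\psi^\eps)^*\to\phi\phi^*\ \text{ in }L^2,\qquad
\mathbb PJ[\psi^\eps]\to J[\phi]\ \text{ in }H^{-1}.
\]
Moreover, $J[\psi^\eps]\to J[\phi]$ as space-time distributions.
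\end{thm}

The use of conservation laws to eliminate a penalization goes back to the theory of sphere-valued wave maps \cite{Sh}. The additional difficulty here is that $\psi^\eps$ is not compact in time, since its phase oscillates at frequency $1/\eps$.

\subsection{Main result: strong convergence and plasma oscillations}

Fix any $\phi_\ini\in C^\infty(\T;\h)$ with $|\phi_\ini|=1$, and any real $\eta_\ini\in C^\infty(\T)$ with zero mean. They describe the limits of the initial state and of the rescaled initial potential. Let $\theta_\ini$ be the solution with zero mean of $\Delta\theta_\ini=\dv J[\phi_\ini]$. Then $e^{-i\theta_\ini}\phi_\ini$ has divergence-free current. By Proposition \ref{prop:loc}, it generates a smooth solution $(\phi,p)$ of \eqref{eq:lim} on a nontrivial time interval.

Let $[0,T]$ be any bounded interval on which such a smooth solution exists, and put $u=J[\phi]$. The plasma oscillations are described by the complex function $z$ with zero mean that solves
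\begin{equation}\label{eq:amp}
\d_t\Delta z+\dv\big((u\cdot\nabla)\nabla z\big)=0,\qquad z(0)=\eta_\ini+i\theta_\ini .
\end{equation}
This is the same amplitude equation as in the classical case \cite{G2,Mas}. We define real functions $\eta,\theta$ by
\begin{equation}\label{eq:osc}
\eta+i\theta=e^{-it/\eps}z,
\end{equation}
and we measure the initial error by
\[
d_\ini=\|\psi_\ini-\phi_\ini\|_{H^1}+\|\eps\nabla V(0)-\nabla\eta_\ini\|_{L^2}.
\]

\begin{thm}[Convergence rate]\label{thm:rate}
There are $C,\eps_0>0$, depending only on $\phi,p,z,T$, such that for $0<\eps\le\eps_0$ every $H^1$ solution of \eqref{eq:SP} satisfies
\[
\sup_{0\le t\le T}\Big(\inf_{c\in\mathbb C,\,|c|=1}\|\psi-c\,e^{i\theta}\phi\|_{H^1}
+\|\eps\nabla V-\nabla\eta\|_{L^2}\Big)\le C(d_\ini+\eps).
\]
\end{thm}

If $z\ne0$ and $d_\ini\to0$, the theorem shows that $\sup_t\|\rho-1\|_{H^{-1}}$ is exactly of order $\eps$. Since $|e^{i\theta}\phi|=1$, the rate cannot be improved.

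\begin{rem}
Let $f$ be any rapidly decreasing probability distribution on $\Z^3$, for instance two opposite beams. Then $\phi_k=\sqrt{f(k)}\,e^{2\pi ik\cdot x-2\pi^2i|k|^2t}$ is a global smooth solution of \eqref{eq:lim}. By Theorem \ref{thm:rate}, perturbations of size $o(1)$ remain $o(1)$ on every bounded time interval, whatever the shape of $f$. This is the opposite of the classical behavior found in \cite{HKH}. There is no contradiction, as we claim no uniformity in the Planck constant.
\end{rem}

The proof uses a relative energy adapted to mixed states. The monokinetic functional $\|(\nabla-iv)\psi\|^2$, used in \cite{Pu,GP,Ro} following \cite{Br}, does not vanish on our limit states. Given an approximate solution $\Phi$ with velocity $v$, let $P(t,x)$ be the orthogonal projection of $\h$ onto $\mathbb C\Phi(t,x)$. We work with
\begin{equation}\label{eq:Kintro}
\big\|(\nabla-iv-\nabla\log|\Phi|-\nabla P)\psi\big\|_{L^2}^2+\|(1-P)\psi\|_{L^2}^2 .
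\end{equation}
For $\h=\mathbb C$ this is the relative energy of quantum fluids, see \cite{BGL}. The new term $\nabla P$ accounts for the dispersion of velocities. It is a \emph{Hermitian} matrix, so it drops out of the work done by the large electric force. That work therefore has the same form as for a single stream.

\subsection{Main result: the many-body problem}

Let $g$ be the solution with zero mean of $-\Delta g=\delta_0-1$. For $\Psi:\T^N\to\h^{\otimes N}$ consider
\begin{equation}\label{eq:N}
i\d_t\Psi=-\frac12\sum_{j=1}^N\Delta_j\Psi+U\Psi,\qquad
U=\frac1{\eps^2N}\sum_{j<k}g(x_j-x_k),\qquad \Psi(0)=\psi_\ini^{\otimes N}.
\end{equation}
This describes bosons with internal states. After taking the trace over $\h^{\otimes N}$, it is also the von Neumann equation with datum $\gamma_\ini^{\otimes N}$. Let $\mathfrak k$ be the Hilbert space of the particles $2,\dots,N$, with $\mathfrak k=\mathbb C$ if $N=1$, and set
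\[
\dist(\Psi,\varphi)=\inf_{c\in\mathfrak k,\,|c|=1}\|\Psi-\varphi\otimes c\|_{H^1(\T;\h\otimes\mathfrak k)}.
\]
Partial traces are contractions in trace norm. Hence convergence in this distance implies convergence of the one-particle density matrix in trace norm, and of its kinetic energy.

\begin{thm}[Many-body quasineutral limit]\label{thm:N}
In the setting of Theorem \ref{thm:rate}, let $\eps\le\eps_0$ and $N\eps^{3/2}\ge1$. Then the solution of \eqref{eq:N} satisfies
\[
\sup_{0\le t\le T}\dist\big(\Psi,e^{i\theta}\phi\big)\le C\big(d_\ini+\eps+N^{-1/2}\eps^{-5/4}\big).
\]
In particular, the limit holds if $d_\ini\to0$ and $N^{-2/5}\ll\eps\ll1$.
\end{thm}

Joint mean-field and quasineutral limits were obtained for monokinetic data in \cite{HKI,RS} for classical particles, and in \cite{Ro} for quantum particles with vanishing Planck constant. The best range in these works is $\eps\gg N^{-1/3}$. For non-monokinetic classical data, \cite{GI} uses a regularized interaction, data close to analytic ones, and $\eps$ decreasing more slowly than every power of $N$.

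To go beyond $N^{-1/3}$ we prove a version of Serfaty's commutator estimate \cite{Se} whose additive error is controlled by the Fisher information (Proposition \ref{prop:comm}). The resulting quantity $N^{-1}\eps^{-5/2}$ is the order of the correlation energy per particle of the charged Bose gas \cite{CLY,LS}. It is attained by the dynamics.

\begin{thm}[Optimality]\label{thm:sharp}
There is $c>0$ with the following property. If $\eps\le c$, $N\eps^{3/2}\ge1/c$, $\h=\mathbb C$ and $\psi_\ini\equiv1$, then
\[
\sup_{0\le t\le\eps}\dist(\Psi,1)^2\ge\sup_{0\le t\le\eps}\|\nabla_1\Psi\|_{L^2}^2\ge cN^{-1}\eps^{-5/2}.
\]
\end{thm}

Here $\phi=1$, $z=0$ and $d_\ini=0$. Thus convergence in the energy space fails when $\eps\sim N^{-2/5}$. We do not decide whether convergence in weaker topologies persists beyond this scale.

\subsection{Outline of the paper}

Section \ref{s:pre} fixes the notation and recalls the balance laws. Theorem \ref{thm:weak} is proved in Section \ref{s:weak}. In Section \ref{s:app} we solve the limit equation and construct oscillating approximate solutions. Section \ref{s:rel} studies the functional \eqref{eq:Kintro} and proves Theorem \ref{thm:rate}. Section \ref{s:comm} contains the estimates on the Coulomb energy, which are used in Section \ref{s:N} to prove Theorems \ref{thm:N} and \ref{thm:sharp}.

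\section{Definitions and preliminaries}\label{s:pre}

Inner products are antilinear in the first argument, and repeated Greek indices are summed from $1$ to $3$. The $L^2$ norm of $\psi\psi^*$ refers to the Hilbert--Schmidt norm on $\h$. We write $\hat f(k)=\int fe^{-2\pi ik\cdot x}dx$, both on $\T$ and on $\R^3$.

We normalize $V$ to have zero mean, so that $\|V\|_{H^2}\le C\eps^{-2}\|\psi\|^2_{H^1}$. Hence the nonlinearity in \eqref{eq:SP} is locally Lipschitz on $H^1$. By conservation of energy, \eqref{eq:SP} is globally well posed in $H^1$, and $H^2$ regularity is propagated. The linear flow \eqref{eq:N} also preserves $H^1$ and $H^2$, by Hardy's inequality.

If $\psi$ solves a Schr\"odinger equation with a real potential $V$, then \eqref{eq:cons} holds, and
\begin{equation}\label{eq:bal}
\d_t\rho+\dv J=0,\qquad
\d_tJ+\dv\Sigma+\rho\nabla V=\tfrac14\nabla\Delta\rho,\qquad
\Sigma_{\alpha\beta}=\RE\langle\d_\alpha\psi,\d_\beta\psi\rangle .
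\end{equation}
Each norm $\|\psi_j\|_{L^2}$ is conserved. This gives compactness even when $\h$ is infinite dimensional, through the following consequence of Rellich's theorem and interpolation.

\begin{lem}\label{lem:cpt}
Let $k\ge1$. A bounded subset of $H^k(\T;\h)$ on which $\sum_{j>n}\|\psi_j\|_{L^2}^2\to0$ uniformly as $n\to\infty$ is relatively compact in $H^{k-1}\cap L^4$.
\end{lem}

\begin{defn}[Finite energy weak solutions]\label{def:weak}
A family $(\phi(t))_{t\ge0}$, bounded in $H^1(\T;\h)$ and with $|\phi(t)|=1$, is a finite energy weak solution of \eqref{eq:lim} if $\phi\phi^*$ and $\J[\phi]$ are measurable in $(t,x)$ and every entry of \eqref{eq:cons} holds in distributions.
\end{defn}

For smooth $\phi$, put $w=i\d_t\phi+\frac12\Delta\phi$. Then \eqref{eq:cons} says that $w\phi^*=\phi w^*$, which means that $w$ is a real multiple of $\phi$. So the definition agrees with \eqref{eq:lim}.

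Finally, let $\chi\in H^1$ have unit length and put $P=\chi\chi^*$. Differentiating $\chi=P\chi$ gives $\nabla\chi=iJ[\chi]\chi+(\nabla P)\chi$. Therefore
\begin{equation}\label{eq:split}
\J[\chi]=J[\chi]P+\frac1{2i}[\nabla P,P].
\end{equation}

\section{Global convergence of finite energy solutions}\label{s:weak}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Write $J^\eps=J[\psi^\eps]$ and $\J^\eps=\J[\psi^\eps]$. The energy bounds $\psi^\eps$ in $H^1$, and hence $J^\eps$ and $\J^\eps$ in $L^{3/2}$. It also gives $\|\rho^\eps-1\|_{H^{-1}}\le C\eps$.

By Lemma \ref{lem:cpt}, all the functions $\psi^\eps(t)$ lie in one compact subset of $L^4$. So $\psi^\eps(\psi^\eps)^*$ lies in a compact subset of $L^2$, and by \eqref{eq:cons} it is equicontinuous in time. Next, the Poisson equation gives
\[
\rho\nabla V=\nabla\big(V+\tfrac{\eps^2}2|\nabla V|^2\big)-\eps^2\dv(\nabla V\otimes\nabla V).
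\]
By \eqref{eq:bal}, $\d_t\mathbb PJ^\eps$ is therefore bounded in $H^{-3}$. The embedding $L^{3/2}\subset H^{-1}$ is compact. The Arzel\`a--Ascoli theorem yields a subsequence such that
\[
\psi^\eps(\psi^\eps)^*\to P\ \text{ in }L^2,\qquad \mathbb PJ^\eps\to u\ \text{ in }H^{-1},
\]
locally uniformly in time. Moreover, $(1-\mathbb P)J^\eps=-\nabla\Delta^{-1}\d_t\rho^\eps$ tends to zero in distributions. Hence $J^\eps\rightharpoonup u$ weakly in $L^{3/2}_{t,x}$ on bounded time intervals.

Fix $t$ and let $\chi$ be any weak $H^1$ limit point of $\psi^\eps(t)$. The convergence is strong in $L^4$, so $|\chi|=1$, $\chi\chi^*=P(t)$ and $\mathbb PJ[\chi]=u(t)$. By \eqref{eq:split}, entry by entry and weakly in $L^{3/2}$,
\[
\J^\eps(t)-J^\eps(t)P(t)\rightharpoonup\frac1{2i}[\nabla P(t),P(t)].
\]
The right side does not depend on $\chi$, so no further extraction is needed. Dominated convergence in $t$ now gives
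\[
\d_tP+\dv\Big(uP+\frac1{2i}[\nabla P,P]\Big)=0.
\]

For each $t$ choose one limit point $\chi$. Write $J[\chi]=u(t)+\nabla\vartheta$ with $\vartheta\in H^1$, and set $\phi(t)=e^{-i\vartheta}\chi$. This family is bounded in $H^1$, and $\phi\phi^*=P$, $J[\phi]=u$. By \eqref{eq:split}, the last equation is \eqref{eq:cons} for $\phi$.
\end{proof}

\section{Smooth solutions of the limit equation and correctors}\label{s:app}

We first show that Theorems \ref{thm:rate} and \ref{thm:N} apply to every smooth datum. Closely related local existence results are known for the planar incompressible Schr\"odinger flow \cite{Kim}, and for finitely many particles with prescribed density \cite{LLO}. We include a proof because we need infinite rank.

\begin{prop}\label{prop:loc}
Let $\phi_0\in C^\infty(\T;\h)$ satisfy $|\phi_0|=1$ and $\dv J[\phi_0]=0$. Then \eqref{eq:lim} has a smooth solution with $\phi(0)=\phi_0$ on an interval $[0,T]$, where $T>0$ depends only on $\|\phi_0\|_{H^4}$.
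\end{prop}

\begin{proof}
Let $\mathsf P_n$ be the Fourier projection onto $0<|k|\le n$. We solve $i\d_t\phi=-\frac12\Delta\phi+p\phi$, where the real function $p=\mathsf P_np$ is determined by
\begin{equation}\label{eq:gal}
\mathsf P_n\dv(\rho\nabla p+\dv\Sigma)=0
\end{equation}
and $\rho,J,\Sigma$ are computed from $\phi$. Equivalently,
\[
\nabla p=-\mathsf P_n(1-\mathbb P)\big(\dv\Sigma+(\rho-1)\nabla p\big).
\]
While $\|\rho-1\|_{L^\infty}<1/2$, this determines $p$ as a locally Lipschitz function of $\phi\in H^s$, $s\ge4$. So a local solution exists. By \eqref{eq:bal} and \eqref{eq:gal}, $(\d_t^2+\frac14\Delta^2)\mathsf P_n\rho=0$, with vanishing initial data. Hence
\begin{equation}\label{eq:galc}
\mathsf P_n\rho=0,\qquad \mathsf P_n\dv J=0 .
\end{equation}

Let $s=2m\ge4$, and let $C_s$ denote constants that depend only on $s$ and on an upper bound for $\|\phi\|_{H^4}$. For a multi-index $\nu$, the equation for $\nabla p$ gives
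\[
\tfrac12\|\d^\nu\nabla p\|_{L^2}\le\|\d^\nu\dv\Sigma\|_{L^2}+\|[\d^\nu,\rho]\nabla p\|_{L^2}.
\]
Using $\rho\in C^2$ for $|\nu|\le2$, we get $\|p\|_{W^{1,\infty}}\le C\|p\|_{H^3}\le C_4$. Moser's commutator estimate and induction then give $\|p\|_{H^{s-1}}\le C_s\|\phi\|_{H^s}$.

Now
\[
\frac12\frac d{dt}\|\Delta^m\phi\|_{L^2}^2=\IM\int\langle\Delta^m\phi,\Delta^m(p\phi)\rangle\,dx .
\]
Write $\Delta^m(p\phi)=\phi\Delta^mp+R$ and $\IM\langle\phi,\Delta^m\phi\rangle=\Delta^{m-1}\dv J+R'$. In the Leibniz expansions of $R$ and $R'$, every factor $\phi$ carries at least one derivative. The Gagliardo--Nirenberg inequalities therefore give $\|R\|_{L^2}+\|R'\|_{H^1}\le C_s\|\phi\|_{H^s}$. The term $\int\Delta^mp\,\Delta^{m-1}\dv J$ vanishes by \eqref{eq:galc}. Pairing $\Delta^mp\in H^{-1}$ with $R'$, we obtain
\[
\frac d{dt}\big(\|\phi\|_{L^2}^2+\|\Delta^m\phi\|_{L^2}^2\big)\le C_s\|\phi\|_{H^s}^2 .
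\]
Also $\|\d_t\rho\|_{L^\infty}\le C_4$. The case $s=4$ gives an existence time independent of $n$, and on that interval all Sobolev norms are bounded uniformly in $n$.

Lemma \ref{lem:cpt} allows us to pass to the limit along a subsequence. By \eqref{eq:galc} and conservation of mass, the limit has $|\phi|=1$. Finally $-\Delta p=\dv\dv\Sigma$, so smoothness in time follows from the equation.
\end{proof}

Since $\dv u=0$, equation \eqref{eq:amp} reads
\[
\d_tw+u\cdot\nabla w+\d_\alpha u_\beta\,\d_\alpha\d_\beta\Delta^{-1}w=0,\qquad w=\Delta z.
\]
This is a linear transport equation with a perturbation of order zero, and it preserves the mean. So $z$ exists and is smooth on $[0,T]$.

In the next statement, $O(\eps^j)$ refers to every $C^k(\T)$ norm, uniformly on $[0,T]$.

\begin{prop}[Approximate solution]\label{prop:app}
For small $\eps$ there are smooth functions $\Phi=e^{i\theta}\phi+O(\eps)$ and $W=\eps^{-1}\eta+O(1)$, with $W$ real, such that $v=J[\Phi]/|\Phi|^2$ and $\mu=1-\eps^2\Delta W$ satisfy
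\begin{equation}\label{eq:res}
e_1:=\d_t\Phi-\tfrac i2\Delta\Phi+iW\Phi=O(\eps),\qquad
e_2:=\d_t\mu+\dv(\mu v)=O(\eps^2).
\end{equation}
\end{prop}

\begin{proof}
In this proof we treat $\tau=t/\eps$ as a separate variable, so the full time derivative is $\d_t+\eps^{-1}\d_\tau$. By \eqref{eq:osc}, $\d_\tau\eta=\theta$ and $\d_\tau\theta=-\eta$. Let $\theta_1$ be a trigonometric polynomial in $\tau$ solving
\begin{equation}\label{eq:th1}
\Delta(\d_\tau^2+1)\theta_1=\Delta(\nabla\theta\cdot\nabla\eta)+\dv(\Delta\eta\,\nabla\theta).
\end{equation}
It exists because the right side has zero spatial mean and contains only the frequencies $0,\pm2$ in $\tau$. Define
\begin{gather*}
S=\theta+\eps\theta_1,\qquad
\chi=\phi-\eps\big(\nabla\eta\cdot\nabla\phi+\tfrac12\Delta\eta\,\phi\big),\qquad \Phi=e^{iS}\chi,\\
W=\eps^{-1}\eta+W_1,\qquad W_1=p-\d_t\theta-\d_\tau\theta_1-\tfrac12|\nabla\theta|^2 .
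\end{gather*}
Then
\begin{align*}
(\d_t+\eps^{-1}\d_\tau)S+\tfrac12|\nabla S|^2+W&=p+O(\eps),\\
(\d_t+\eps^{-1}\d_\tau)\chi+\nabla S\cdot\nabla\chi+\tfrac12\Delta S\,\chi&=\d_t\phi+O(\eps).
\end{align*}
Together with \eqref{eq:lim}, these give $e_1=O(\eps)$.

Expanding $|\chi|^2$ and $J[\chi]$, we find
\[
v=u+\nabla S-\eps\big((\nabla\eta\cdot\nabla)u+(u\cdot\nabla)\nabla\eta\big)+O(\eps^2).
\]
The terms of order one in $e_2$ are $-\Delta\theta+\Delta\theta=0$. For the next order we use
\begin{gather*}
\d_\tau W_1=\d_t\eta-\d_\tau^2\theta_1+\nabla\theta\cdot\nabla\eta,\\
\dv\big((\nabla\eta\cdot\nabla)u+u\Delta\eta\big)=\dv\big((u\cdot\nabla)\nabla\eta\big).
\end{gather*}
The coefficient of $\eps$ in $e_2$ is then
\[
\Delta(\d_\tau^2+1)\theta_1-\Delta(\nabla\theta\cdot\nabla\eta)-\dv(\Delta\eta\,\nabla\theta)
-2\Big(\d_t\Delta\eta+\dv\big((u\cdot\nabla)\nabla\eta\big)\Big).
\]
It vanishes by \eqref{eq:th1} and \eqref{eq:amp}.
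\end{proof}

We fix $\eps_0<1$ so small that $|\Phi|\ge1/2$ and $0\le\mu\le2$ for $\eps\le\eps_0$. Note that $v=O(1)$ and $\nabla\log|\Phi|=O(\eps)$.

\section{Relative energy estimates and convergence rate}\label{s:rel}

We treat \eqref{eq:SP} and \eqref{eq:N} together. For \eqref{eq:SP} we put $N=1$, $\Psi=\psi$ and $U=V$. Define
\[
P=\frac{\Phi\Phi^*}{|\Phi|^2},\quad Q=1-P,\quad
a_\alpha=iv_\alpha+\d_\alpha\log|\Phi|+\d_\alpha P,\quad D_\alpha=\d_\alpha-a_\alpha .
\]
The scalar part of $a_\alpha$ equals $\langle\Phi,\d_\alpha\Phi\rangle/|\Phi|^2$. Differentiating $\Phi=P\Phi$ therefore gives $D_\alpha\Phi=0$. These operators act on the first particle of $\Psi$, and we set
\[
\K(t)=\tfrac12\|D\Psi\|_{L^2}^2+\tfrac12\|Q\Psi\|_{L^2}^2 .
\]
Since $D\Phi=0$ and $Q\Phi=0$, we have $\K(0)\le C(d_\ini^2+\eps^2)$.

\begin{lem}[Coercivity]\label{lem:coer}
We have
\[
\dist(\Psi,e^{i\theta}\phi)^2+\big\|\nabla_1|\Psi|\big\|_{L^2}^2\le C(\K+\eps^2).
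\]
\end{lem}

\begin{proof}
Write $\Psi=\Phi\otimes c+Q\Psi$ with $c:\T\to\mathfrak k$. We have
\[
\d_\alpha(Q\Psi)=QD_\alpha\Psi+(\d_\alpha Q+Qa_\alpha)\Psi .
\]
The last matrix annihilates $\Phi$, so $|\nabla_1(Q\Psi)|\le|D\Psi|+C|Q\Psi|$. Since $D\Psi=\Phi\otimes\nabla c+D(Q\Psi)$, it follows that $\|Q\Psi\|_{H^1}+\|\nabla c\|_{L^2}\le C\K^{1/2}$, with derivatives taken in $x_1$.

Let $\bar c$ be the mean of $c$, so that $|\bar c|\le2$. Poincar\'e's inequality and Proposition \ref{prop:app} give
\[
\|\Psi-e^{i\theta}\phi\otimes\bar c\|_{H^1(\T;\h\otimes\mathfrak k)}\le C(\K^{1/2}+\eps).
\]
The same quantity bounds $\big||\bar c|-1\big|$, so $\bar c$ may be replaced by a unit vector.

For the second term, we use
\[
|\Psi|\nabla_1|\Psi|=\RE\langle\Psi,D\Psi\rangle+|\Psi|^2\nabla\log|\Phi|+\langle\Psi,(\nabla P)\Psi\rangle
\]
and $P(\nabla P)P=0$. They give $\big|\nabla_1|\Psi|\big|\le|D\Psi|+C\eps|\Psi|+C|Q\Psi|$.
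\end{proof}

The next proposition is the central estimate. Its constant does not depend on the size of $U$ or $W$.

\begin{prop}\label{prop:kin}
Let $\psi_\ini\in H^2$ and $J_j=\IM\langle\Psi,\nabla_j\Psi\rangle$. Then, with $C$ independent of $\eps$ and $N$,
\begin{equation}\label{eq:kin}
\frac{d\K}{dt}\le C(\K+\eps^2)-\int_{\T^N}\nabla_1\big(U-W(x_1)\big)\cdot\big(J_1-|\Psi|^2v(x_1)\big).
\end{equation}
\end{prop}

\begin{proof}
Let $\mathcal L=\d_t-\frac i2\Delta+iW$. Direct computation gives
\begin{equation}\label{eq:commut}
[\mathcal L,D_\alpha]=i(\d_\beta a_\alpha)D_\beta+R_\alpha,\qquad
[\mathcal L,Q]=-i(\d_\beta Q)D_\beta+R_0,
\end{equation}
with the matrices
\begin{align*}
R_\alpha&=-(\d_ta_\alpha+i\d_\alpha W)+\tfrac i2\Delta a_\alpha+i(\d_\beta a_\alpha)a_\beta,\\
R_0&=\d_tQ-\tfrac i2\Delta Q-i(\d_\beta Q)a_\beta .
\end{align*}

These matrices are bounded uniformly in $\eps$. Indeed, multiplying $\Phi$ by a phase $e^{i\vartheta}$ leaves $P$ unchanged and adds $i\d_\alpha\vartheta$ to $a_\alpha$. Thus the part $-iW\Phi$ of $\d_t\Phi$ contributes nothing to $\d_tQ$ or to $\d_ta_\alpha+i\d_\alpha W$. The remaining part $\frac i2\Delta\Phi+e_1$ is $O(1)$.

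Applying \eqref{eq:commut} to $\Phi$ gives $R_\alpha\Phi=-D_\alpha e_1$ and $R_0\Phi=-Qe_1$, both of size $O(\eps)$. Splitting $\Psi=P\Psi+Q\Psi$, we conclude that
\begin{equation}\label{eq:Rb}
|R_\alpha\Psi|+|R_0\Psi|\le C\eps|\Psi|+C|Q\Psi| .
\end{equation}

Let $H=-\frac12\sum_j\Delta_j+U$. Since $U$ is scalar and $(\d_t+iH)\Psi=0$,
\begin{align*}
(\d_t+iH)D_\alpha\Psi&=[\mathcal L,D_\alpha]\Psi-i\,\d_{1,\alpha}\big(U-W(x_1)\big)\Psi,\\
(\d_t+iH)Q\Psi&=[\mathcal L,Q]\Psi .
\end{align*}
These identities hold in $H^{-1}$, because multiplication by $U$ and by $\nabla U$ maps $H^1$ to $H^{-1}$. For \eqref{eq:N} this is Hardy's inequality. As $D\Psi$ and $Q\Psi$ belong to $C_tH^1\cap C^1_tH^{-1}$, we may pair the identities with them and take real parts.

The terms containing $H$ vanish. By \eqref{eq:commut} and \eqref{eq:Rb}, the commutators contribute at most $C(\K+\eps^2)$. Finally, $a_\alpha-iv_\alpha$ is Hermitian, so
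\[
\RE\langle D\Psi,-i\Psi\rangle=-\IM\langle\Psi,D\Psi\rangle=-\big(J_1-|\Psi|^2v(x_1)\big).
\]
This gives \eqref{eq:kin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
By continuity of the flow in $H^1$, we may assume $\psi_\ini\in H^2$. Put $w=V-W$, so that $\rho-\mu=-\eps^2\Delta w$. By \eqref{eq:bal} and \eqref{eq:res},
\[
\frac d{dt}\frac{\eps^2}2\|\nabla w\|_{L^2}^2=\int\nabla w\cdot(J-\mu v)\,dx-\int we_2\,dx .
\]
Let $\mathcal E=\K+\frac{\eps^2}2\|\nabla w\|_{L^2}^2$. When we add \eqref{eq:kin}, the current cancels:
\[
\frac{d\mathcal E}{dt}\le C(\K+\eps^2)-\eps^2\int(v\cdot\nabla w)\Delta w\,dx-\int we_2\,dx .
\]
Integration by parts gives
\begin{equation}\label{eq:stress}
-\int(v\cdot\nabla w)\Delta w\,dx=\int\d_\alpha v_\beta\,\d_\alpha w\,\d_\beta w-\tfrac12(\dv v)|\nabla w|^2\,dx .
\end{equation}
Since $e_2$ has zero mean, $|\int we_2|\le C\eps^2\|\nabla w\|_{L^2}\le C(\mathcal E+\eps^2)$. Hence $\mathcal E'\le C(\mathcal E+\eps^2)$. As $\mathcal E(0)\le C(d_\ini^2+\eps^2)$, Gronwall's inequality and Lemma \ref{lem:coer} prove the theorem.
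\end{proof}

\section{Coulomb energy estimates and Fisher information}\label{s:comm}

For point charges, \eqref{eq:stress} must be replaced by a renormalized inequality. The results of this section are static. Let $\omega\in H^1(\T^N)$ be nonnegative with $\|\omega\|_{L^2}=1$, and let $\E$ denote expectation with respect to $\omega^2$. Let $\mu\le2$ be a probability density on $\T$. For a kernel $K(x,x')$ we set
\[
\sigma=\frac1N\sum_j\delta_{x_j}-\mu,\qquad
\F[K]=\E\iint_{x\ne x'}K(x,x')\,d\sigma(x)d\sigma(x').
\]
A function of one variable is identified with its convolution kernel, and $\F=\F[g]$. By Hardy's inequality, $\F[K]$ converges absolutely when $|K|\le C/|x-x'|$. We also write
\begin{gather*}
I=\frac1N\sum_j\|\nabla_j\omega\|_{L^2}^2,\qquad
\mathcal R_\ell=\frac1{N\ell}+\Big(\ell^4+\frac\ell N\Big)I,\\
\|\sigma\|_\ell^2=\sum_{k\ne0}\frac{|\hat\sigma(k)|^2}{|k|^2(1+\ell|k|)^2},\qquad
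K_v(x,x')=\big(v(x)-v(x')\big)\cdot\nabla g(x-x').
\end{gather*}

\begin{prop}\label{prop:comm}
There is a universal constant $C$ such that, for $0<\ell\le1/4$ and every smooth vector field $v$,
\begin{align}
\F&\ge-C\mathcal R_\ell,\label{eq:c1}\\
\E\|\sigma\|_{H^{-2}}^2+\E\|\sigma\|_\ell^2&\le C(\F_++\mathcal R_\ell),\label{eq:c2}\\
|\F[K_v]|&\le C\|v\|_{C^7}(\F_++\mathcal R_\ell).\label{eq:c3}
\end{align}
\end{prop}

The bound \eqref{eq:c1} is of the type proved by Conlon, Lieb and Yau \cite{CLY}, and the main point is \eqref{eq:c3}. We decompose the kernels over balls of all sizes, an idea due to Fefferman and de la Llave \cite{FL}. A related multiscale representation is used for classical commutator estimates in \cite{HRS}.

We start with the standard Yukawa splitting. For $0<\lambda\le1$ put
\[
Y_\lambda(x)=\sum_{n\in\Z^3}\frac{e^{-|x+n|/\lambda}}{4\pi|x+n|},\quad
G_\lambda=g-Y_\lambda+\lambda^2,\quad
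\Pi_\lambda=\frac1{N^2}\E\sum_{i\ne j}Y_\lambda(x_i-x_j).
\]
Then $\int Y_\lambda=\lambda^2$, the function $G_\lambda$ has zero mean, and
\[
\hat G_\lambda(k)=|2\pi k|^{-2}(1+\lambda^2|2\pi k|^2)^{-1}\quad(k\ne0),\qquad G_\lambda(0)\le C/\lambda.
\]
Since $\F[Y_\lambda]\ge\Pi_\lambda-4\lambda^2$ and $\F[1]=-1/N$, we obtain
\begin{equation}\label{eq:yuk}
\Pi_\lambda+\E\sum_k\hat G_\lambda(k)|\hat\sigma(k)|^2\le\F+4\lambda^2+\frac C{N\lambda}.
\end{equation}

The next lemma is a local Cram\'er--Rao inequality. It says that suppressing charge fluctuations in a ball costs Fisher information. For a ball $B$ of radius $r\le1/4$, let $n_B$ be the number of particles in $B$, and set
\[
I_B=\frac1N\sum_j\int\mathbf 1_B(x_j)|\nabla_j\omega|^2,\qquad \pi_B=\frac{\E\,n_B(n_B-1)}{N^2}.
\]

\begin{lem}\label{lem:ball}
Let $f=r\dv\xi$, where $\xi$ is a real $C^1$ vector field supported in $\bar B$, and $|\xi|,|f|\le1$. Then
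\[
\F[f\otimes f]\ge-5r\Big(\frac{I_B\pi_B}N\Big)^{1/2}-\frac{4r^2I_B}N,
\qquad \F[f\otimes f]\ge-\frac{\E\,n_B}{N^2}.
\]
\end{lem}

\begin{proof}
Put $f_j=f(x_j)$, $F=\sum_jf_j$ and $b=N\int f\mu$. Then
\[
N^2\F[f\otimes f]=\E\Big[(F-b)^2-\sum_jf_j^2\Big],
\]
which gives the second bound.

For $\Lambda\subset\{1,\dots,N\}$, let $\Omega_\Lambda$ be the set of configurations in which exactly the particles of $\Lambda$ lie in $B$. Let $m_\Lambda$ be its probability; we discard the sets with $m_\Lambda=0$. Put $n=|\Lambda|$ and $t_\Lambda=\sum_{j\in\Lambda}\int_{\Omega_\Lambda}|\nabla_j\omega|^2$, and let $\bar F$ be the conditional mean of $F$ on $\Omega_\Lambda$. The contribution of $\Omega_\Lambda$ to the expectation is at least
\begin{align*}
X_\Lambda&=\int_{\Omega_\Lambda}\Big[(F-\bar F)^2-\sum_jf_j^2\Big]\omega^2
=\sum_{j\in\Lambda}\int_{\Omega_\Lambda}f_j(F-f_j-\bar F)\,\omega^2\\
&=-2r\sum_{j\in\Lambda}\int_{\Omega_\Lambda}(F-f_j-\bar F)\,\omega\,\xi(x_j)\cdot\nabla_j\omega .
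\end{align*}
In the last step we integrated by parts in $x_j\in B$. We used that $F-f_j$ does not depend on $x_j$ and that $\xi=0$ on $\d B$.

If $n=0$, then $X_\Lambda=0$. If $n=1$, the same integration by parts gives $|\bar F|m_\Lambda\le2r(m_\Lambda t_\Lambda)^{1/2}$, so $X_\Lambda=-\bar F^2m_\Lambda\ge-4r^2t_\Lambda$. Suppose that $n\ge2$ and $X_\Lambda<0$. Then $\int_{\Omega_\Lambda}(F-\bar F)^2\omega^2\le nm_\Lambda$, and hence
\[
\sum_{j\in\Lambda}\int_{\Omega_\Lambda}(F-f_j-\bar F)^2\omega^2\le2n(n+1)m_\Lambda\le6n(n-1)m_\Lambda .
\]
Thus $X_\Lambda\ge-5r\big(t_\Lambda\,n(n-1)m_\Lambda\big)^{1/2}$ whenever $n\ge2$. We sum over $\Lambda$ by the Cauchy--Schwarz inequality, using $\sum t_\Lambda=NI_B$ and $\sum n(n-1)m_\Lambda=N^2\pi_B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comm}]
Let $d\nu=r^{-5}dy\,dr$ on $\T\times(0,1/4]$. For a function $f$ supported in the closed unit ball of $\R^3$, write $f_{y,r}=f((\cdot-y)/r)$, regarded as a function on $\T$.

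\emph{Step 1: the total error.} For $B=B(y,r)$, let $-\delta(y,r)$ be the first lower bound of Lemma \ref{lem:ball} if $r\le\ell$, and the second one if $r>\ell$. We have $\int I_B\,dy\le Cr^3I$ and $\int\E n_B\,dy\le Cr^3N$. For $r\le\ell$ we have $Y_\ell\ge c/r$ at distances at most $2r$, so $\int\pi_B\,dy\le Cr^4\Pi_\ell$. Consequently
\begin{equation}\label{eq:delta}
\int\delta\,d\nu\le C\Big(\frac{\ell I\Pi_\ell}N\Big)^{1/2}+\frac{C\ell I}N+\frac C{N\ell}\le C(\F_++\mathcal R_\ell).
\end{equation}
The last step uses \eqref{eq:yuk}, Young's inequality and $(\ell^3I/N)^{1/2}\le\ell^4I+(N\ell)^{-1}$.

\emph{Step 2: a square function.} Let $\mathsf H=H^5_0(B(0,1);\R^3)$, with the rotation invariant norm $\|\nabla^5\xi\|_{L^2}$. Let $\|\cdot\|_*$ be a multiple of the $H^3$ norm that dominates $\sup|\xi|+\sup|\dv\xi|$. Since $5-3>3/2$, the embedding of $\mathsf H$ in $H^3$ is Hilbert--Schmidt. Thus an orthonormal basis $(\xi_n)$ of $\mathsf H$ satisfies $C_1=\sum_n\|\xi_n\|_*^2<\infty$.

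By Lemma \ref{lem:ball}, the quadratic form
\[
\xi\mapsto\F\big[(\dv\xi)_{y,r}\otimes(\dv\xi)_{y,r}\big]+\delta(y,r)\|\xi\|_*^2
\]
is nonnegative on $\mathsf H$. Let $\Theta(y,r)$ be its trace. The trace bounds the operator norm, so for all $\xi,\zeta\in\mathsf H$,
\begin{equation}\label{eq:bil}
\big|\F\big[(\dv\xi)_{y,r}\otimes(\dv\zeta)_{y,r}\big]\big|\le C(\Theta+\delta)(y,r)\,\|\xi\|_{\mathsf H}\|\zeta\|_{\mathsf H}.
\end{equation}

To estimate $\Theta$, introduce
\[
L_r(x-x')=\sum_n\int_\T(\dv\xi_n)_{y,r}(x)\,(\dv\xi_n)_{y,r}(x')\,dy .
\]
Then $\int\Theta\,dy=\F[L_r]+C_1\int\delta\,dy$ and $|L_r(x)|\le Cr^3\mathbf 1_{|x|\le2r}$. Moreover,
\[
\hat L_r(k)=r^6m(rk),\qquad m=\sum_n|\widehat{\dv\xi_n}|^2.
\]
The function $m$ does not depend on the basis, so it is radial. It is continuous, vanishes only at $0$, and is at most $C(1+|k|)^{-4}$. Therefore $\int_0^\infty r\,m(rk)\,dr=c_0\hat g(k)$ with $c_0>0$, and
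\[
\int_0^{1/4}L_r\,r^{-5}dr=c_0g-G,\qquad 0\le\hat G(k)\le C(1+|k|)^{-4}.
\]
The bound on $L_r$ justifies Fubini's theorem. As $\F[G]\ge-G(0)/N$, we get
\begin{equation}\label{eq:Theta}
0\le\int\Theta\,d\nu\le c_0\F+\frac CN+C_1\int\delta\,d\nu\le C(\F_++\mathcal R_\ell).
\end{equation}
If $\F<0$, the first two inequalities and \eqref{eq:delta} give \eqref{eq:c1}.

Restoring the diagonal in $\F[L_r]$, we also have
\[
r^6\,\E\sum_km(rk)|\hat\sigma(k)|^2\le\int\Theta\,dy+Cr^3/N .
\]
We multiply by $\min(1,r^2/\ell^2)r^{-5}$ and integrate over $r\le1/4$. The right side gives at most $\int\Theta\,d\nu+C/(N\ell)$. On the left, the range $1/8\le r|k|\le1/4$ contributes at least $c\,\E\|\sigma\|_\ell^2$. Since $\|\sigma\|_{H^{-2}}\le C\|\sigma\|_\ell$, this proves \eqref{eq:c2}.

\emph{Step 3: the commutator.} Choose a real radial $\varphi\in C_c^\infty(B(0,1))$ and put $f=\Delta\varphi$. We normalize it so that $\int_0^\infty r|\hat f(rk)|^2dr=\hat g(k)$. Then
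\[
g(x-x')=\int f_{y,r}(x)f_{y,r}(x')\,d\nu+g_1(x-x'),\qquad g_1\in C^\infty(\T).
\]
We apply $v(x)\cdot\nabla_x+v(x')\cdot\nabla_{x'}$ for $x\ne x'$. The term with $g_1$ gives a smooth kernel that vanishes on the diagonal. Its contribution to $|\F[K_v]|$ is at most $C\|v\|_{C^2}\E\|\sigma\|_{H^{-2}}^2$.

In the other term we subtract $v(y)$ from $v(x)$ and $v(x')$, and integrate the correction by parts in $y$. With $b=\dv v$, the result is
\[
\int\big(h\otimes f_{y,r}+f_{y,r}\otimes h\big)\,d\nu,\qquad
h=(v-v(y))\cdot\nabla f_{y,r}+\tfrac12b(y)f_{y,r}.
\]
On the unit ball put $\tilde v(w)=(v(y+rw)-v(y))/r$, $\tilde b(w)=b(y+rw)$ and
\[
\xi=\tilde vf-\tilde b\nabla\varphi+\varphi\nabla\tilde b+\tfrac12b(y)\nabla\varphi .
\]
Then $\|\xi\|_{\mathsf H}\le C\|v\|_{C^7}$, and $\dv\tilde v=\tilde b$ gives
\[
h=(\dv\xi)_{y,r}-r^2(\Delta b)\,\varphi_{y,r}.
\]
The contribution of $(\dv\xi)_{y,r}$ is bounded as required by \eqref{eq:bil} with $\zeta=\nabla\varphi$, \eqref{eq:delta} and \eqref{eq:Theta}.

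The remaining kernel is $-(\Delta b(x)+\Delta b(x'))g_2(x-x')$, where
\[
\hat g_2(k)=\int_0^{1/4}r^3\hat\varphi(rk)\hat f(rk)\,dr=O\big((1+|k|)^{-4}\big).
\]
Thus $g_2$ is continuous, and convolution with $g_2$ maps $H^{-2}$ to $H^2$. This kernel contributes at most $C\|v\|_{C^5}(\E\|\sigma\|_{H^{-2}}^2+1/N)$. Together with \eqref{eq:c2}, this proves \eqref{eq:c3}.
\end{proof}

\section{Many-body limit and optimality of the scaling}\label{s:N}

The potential part of the following computation is that of the modulated energy method \cite{Se,GP,HKI,Ro}. We combine it with Propositions \ref{prop:kin} and \ref{prop:comm}.

\begin{proof}[Proof of Theorem \ref{thm:N}]
By approximation at fixed $N$ and $\eps$, we may assume $\psi_\ini\in H^2$. We use Section \ref{s:comm} with $\omega=|\Psi(t)|$ and with $\mu$ from Proposition \ref{prop:app}. Set
\[
\mathcal E=\K+\frac{\F}{2\eps^2},\qquad \beta=N^{-1}\eps^{-5/2}.
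\]
Since $\nabla W=\eps^{-2}\nabla g*\mu$, the continuity equation for $|\Psi|^2$ gives
\[
\frac d{dt}\frac\F{2\eps^2}=\frac1N\sum_j\int\nabla_j\big(U-W(x_j)\big)\cdot J_j-\frac1{\eps^2}\E\int g*\d_t\mu\,d\sigma .
\]
The singular integrals converge by Hardy's inequality, applied to $\Psi$ and to $\nabla\Psi$.

By permutation symmetry, the last term of \eqref{eq:kin} may be averaged over the particles. We add it to the identity above, and the currents cancel. Inserting $\d_t\mu=-\dv(\mu v)+e_2$ and symmetrizing in $x,x'$, we obtain
\[
\frac{d\mathcal E}{dt}\le C(\K+\eps^2)+\frac1{2\eps^2}\F[K_v]-\frac1{\eps^2}\E\int g*e_2\,d\sigma .
\]
By \eqref{eq:res}, the last term is at most $C\,\E\|\sigma\|_{H^{-2}}\le C(\eps^2+\eps^{-2}\E\|\sigma\|_{H^{-2}}^2)$. Proposition \ref{prop:comm} then yields
\begin{equation}\label{eq:gron}
\frac{d\mathcal E}{dt}\le C\big(\K+\eps^{-2}|\F|+\eps^{-2}\mathcal R_\ell+\eps^2\big).
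\end{equation}

Take $\ell=\kappa\eps^{1/2}$ with $0<\kappa\le1/4$. Using $N\eps^{3/2}\ge1$ and Lemma \ref{lem:coer}, we find
\[
\eps^{-2}\mathcal R_\ell\le\beta/\kappa+2\kappa I\le\beta/\kappa+C\kappa(\K+\eps^2).
\]
By \eqref{eq:c1}, $|\F|\le\F+C\mathcal R_\ell$. For a small fixed $\kappa$ we can absorb the term $C\kappa\K$, which gives
\[
\K+\eps^{-2}|\F|\le2\mathcal E+C(\beta+\eps^2).
\]

At time zero the particles are independent, and
\[
\F(0)=\eps^4\|\nabla(V-W)(0)\|_{L^2}^2-N^{-1}\eps^4\|\nabla V(0)\|_{L^2}^2.
\]
Hence $\mathcal E(0)\le C(d_\ini^2+\eps^2)$. Integrating \eqref{eq:gron} and applying Gronwall's inequality, we get $\K+\eps^{-2}|\F|\le C(d_\ini^2+\eps^2+\beta)$ on $[0,T]$. Lemma \ref{lem:coer} concludes the proof.
\end{proof}

We turn to optimality. The mechanism is that uncorrelated charges gain kinetic energy on the time scale $\eps$, an effect known in classical plasmas as disorder-induced heating \cite{Mu}. We detect it with a virial identity for a local charge fluctuation.

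\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\ell=\eps^{1/2}$ be small and $M=N\ell^3$ be large. We suppose that
\[
\|\nabla_1\Psi(t)\|_{L^2}^2\le\delta N^{-1}\ell^{-5}\quad\text{on }[0,\eps],
\]
and derive a contradiction for a small universal $\delta\le1$.

We use Section \ref{s:comm} with $\omega=|\Psi|$ and $\mu=1$. The total energy is zero, so $\F\le0$. Also $\mathcal R_\ell\le3/(N\ell)$. With $\lambda=N^{-1/3}=M^{-1/3}\ell$, the estimates \eqref{eq:c2} and \eqref{eq:yuk} give
\begin{equation}\label{eq:apr}
\E\|\sigma\|_\ell^2\le\frac C{N\ell},\qquad
\Pi_{2\lambda}+\E\sum_k\hat G_\lambda|\hat\sigma|^2\le C\lambda^2 .
\end{equation}

Let $h$ be the periodization of $\exp(-\sqrt{1+|x|^2/\ell^2})$. It satisfies
\[
0<h\le C,\qquad |\nabla^jh|\le C_j\ell^{-j}h,\qquad |\hat h(k)|\le C\ell^3(1+\ell|k|)^{-4},
\]
and $h(x+w)\le e^{|w|/\ell}h(x)$. The function $\Psi(t)$ is invariant under simultaneous translation of all the particles. Therefore
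\begin{equation}\label{eq:Th}
\sum_j\int h(x_j)|\nabla_j\Psi|^2=N\|\nabla_1\Psi\|_{L^2}^2\int_\T h\le C\delta\ell^{-2}.
\end{equation}

Set $Z=NM^{-1/2}\int h\,d\sigma$. On any set where $Z$ is bounded we have $\sum_jh(x_j)\le CM$. Also $|\nabla_jZ|\le CM^{-1/2}\ell^{-1}h(x_j)$. For each fixed $b\in C_c^\infty(\R)$, the continuity equation, the Cauchy--Schwarz inequality and \eqref{eq:Th} give
\begin{equation}\label{eq:slow}
\Big|\frac d{dt}\E\,b(Z)\Big|\le C_b\,\delta^{1/2}\eps^{-1}.
\end{equation}

At $t=0$, $Z$ is a sum of independent centered variables bounded by $CM^{-1/2}$, and its variance lies between two positive constants. So $\E Z^4\le C$. By the Paley--Zygmund and Chebyshev inequalities, $|Z|$ lies in a fixed compact subset of $(0,\infty)$ with probability bounded below. We can therefore fix an even $a\in C_c^\infty(\R)$, nonincreasing on $[0,\infty)$, such that $b(s)=-sa'(s)$ satisfies $\E\,b(Z)\ge1$ at $t=0$. The choice does not depend on $N$ or $\eps$.

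Let $A=a(Z)$. The balance laws \eqref{eq:bal} on $\T^N$ give
\begin{equation}\label{eq:vir}
\frac{d^2}{dt^2}\E A=\int\nabla^2A:\Sigma+\frac14\int\nabla\Delta A\cdot\nabla|\Psi|^2-\E\big[a'(Z)\,\nabla Z\cdot\nabla U\big].
\end{equation}

\emph{The kinetic terms.} On the support of $A$, the bounds on $h$ imply
\begin{align*}
|\nabla^2A:\Sigma|&\le C\ell^{-2}\sum_jh(x_j)|\nabla_j\Psi|^2,\\
|\nabla_j\Delta A|&\le C\ell^{-3}M^{-1/2}h(x_j)\big(1+\ell^2|\Delta Z|\big).
\end{align*}
Translation invariance and \eqref{eq:apr} give
\[
\E|\ell^2\Delta Z|^2=\frac{N^2}M\sum_k\ell^4|2\pi k|^4|\hat h(k)|^2\,\E|\hat\sigma(k)|^2\le\frac{CN^2\ell^4}M\E\|\sigma\|_\ell^2\le C .
\]
By \eqref{eq:Th} and the Cauchy--Schwarz inequality, the first two terms on the right of \eqref{eq:vir} are bounded in absolute value by $C\delta^{1/2}\eps^{-2}$.

\emph{The force term.} Put $v=\nabla h$. Since $\int v(x)\cdot\nabla g(x-x')\,dx=h(x')-\int h$, we have
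\[
\eps^2\,\nabla Z\cdot\nabla U=Z+\tfrac12NM^{-1/2}X,\qquad X=\iint_{x\ne x'}K_v\,d\sigma d\sigma .
\]
We claim that $\E|X|\le C\ell\lambda^2$, so that $NM^{-1/2}\E|X|\le CM^{-1/6}$. To see this, split $\nabla g=\nabla Y_\lambda+\nabla G_\lambda$. For $\ell\ge4\lambda$, the mean value theorem applied to each periodic image gives
\[
\big|(v(x)-v(x'))\cdot\nabla Y_\lambda(x-x')\big|\le C\ell^{-2}h(x)Y_{2\lambda}(x-x').
\]
By translation invariance and \eqref{eq:apr}, this part contributes at most $C\ell(\Pi_{2\lambda}+\lambda^2)\le C\ell\lambda^2$.

The kernel containing $\nabla G_\lambda$ is continuous and vanishes on the diagonal. Let $w=G_\lambda*\sigma\in H^2$, so that $\sigma=-\Delta w+\lambda^2\Delta^2w$. For a mollified $\sigma$, this part of $X$ equals $2\int(v\cdot\nabla w)(-\Delta w+\lambda^2\Delta^2w)$. We use \eqref{eq:stress} and
\[
\int(v\cdot\nabla w)\Delta^2w=\int\big(\Delta v\cdot\nabla w+2\nabla v:\nabla^2w\big)\Delta w-\tfrac12(\dv v)(\Delta w)^2,
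\]
and then remove the mollification. Since $\lambda\le\ell$, the result is bounded by $C\ell^{-2}\int h\,(|\nabla w|^2+\lambda^2|\nabla^2w|^2)$. By translation invariance, its expectation is at most $C\ell\,\E\sum_k\hat G_\lambda|\hat\sigma|^2\le C\ell\lambda^2$. This proves the claim.

Inserting these estimates in \eqref{eq:vir} and using \eqref{eq:slow}, we obtain on $[0,\eps]$
\[
\eps^2\frac{d^2}{dt^2}\E A\ge\E\,b(Z)-C\big(\delta^{1/2}+M^{-1/6}\big)\ge1-C\big(\delta^{1/2}+M^{-1/6}\big)\ge\frac12,
\]
for small $\delta$ and large $M$. The initial current vanishes, so $\frac d{dt}\E A\ge1/(2\eps)$ at $t=\eps$. For small $\delta$ this contradicts \eqref{eq:slow} applied to $a$.
\end{proof}

\end{document}
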